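\documentclass{article}

\usepackage[top=2.6cm, bottom=3.3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Free}{\mathbb{F}\langle\!\langle A,B\rangle\!\rangle}
\newcommand{\uA}{\underline{\tilde A}}
\newcommand{\uT}{\underline{T}}
\newcommand{\LMO}{\mathit{LMO}}

\begin{document}

\title{The LMO Functor and the Elliptic Associator: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katz proved that the LMO functor sends the two basic tangles in the thickened
torus to the elliptic associator of Enriquez, modulo the homotopy relation.

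We give a short proof of this theorem, for an arbitrary Drinfel'd associator.
The first tangle is a braid on three strands placed under the identity. The
second is never cut into elementary pieces: it conjugates that braid to another
one, and together with a linking number this determines its value.
\end{abstract}

\tableofcontents

\section{Introduction}

A Drinfel'd associator $\phi$ determines a Kontsevich integral of framed tangles
(\cite{LM}). There are two ways to carry this invariant over to the thickened
torus. Humbert (\cite{Humbert}) prescribes its values on two tangles $X_{+,+}$
and $Y_{+,+}$, the beaks, in which one strand travels along a generator of the
fundamental group. The values come from an elliptic associator, such as the
pair $e(\phi)=(X_\phi,Y_\phi)$ of \cite{CEE} and \cite{Enriquez}. The other way
is to apply the LMO functor of Cheptea, Habiro and Massuyeau (\cite{CHM}),
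extended to cobordisms containing strands (\cite{Katz}, \cite{Nozaki}).

The main theorem of Katz (\cite{Katz}, Theorem 6.2) says that the two invariants
agree on the beaks modulo the homotopy relation. His proof, the only earlier one
we know of, cuts the beaks into nineteen slices in all. It needs a recursion on
the Baker--Campbell--Hausdorff series to invert the symmetrization map on any
number of legs, and an induction comparing trees with commutators. For the
second beak it also needs a cabling formula and an analysis of the Kontsevich
integral of a doubled cap.

In this work we prove the same theorem without these computations. There are two
ideas. First, adding a chord under a diagram commutes with composing on top of
it, so the symmetrization map has to be understood for a single chord only. That
case is the formula for the derivative of the exponential. Second, in the free
algebra an element is almost determined by the way it conjugates $X_\phi$, and
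the conjugate of the first beak by the second is an ordinary braid. We use the
definition of the LMO functor and its functoriality. We do not use the lemmas of
\cite{Katz}, or the fact that $e(\phi)$ is an elliptic associator.

Several ingredients come from earlier work. The braid form of the first beak,
and the observation that a certain rebracketing becomes trivial on the closed
surface, are due to Katz. The first formula of our Lemma \ref{lemma_chords}
takes the place of his Lemma 6.4. Reading a diagram as a word modulo homotopy
goes back to \cite{BN2} and \cite{HM}, and our homomorphism $\theta$ is a version
of the symplectic expansion which Massuyeau extracts from the LMO functor
(\cite{Massuyeau}). Viewing the torus as a pair of pants with a tube attached
underlies the formulas of \cite{CEE} and \cite{Enriquez}, and is explicit in
\cite{AKKN} and \cite{ET}. A uniqueness statement for derivations, similar in
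spirit to our last step, is Lemma 2.1.2 of \cite{Schneps}.

The paper is organized as follows.

In section \ref{section_jacobi} we fix notation for Jacobi diagrams and recall
the homotopy relation.

In section \ref{section_LMO} we recall the LMO functor and the beaks.

In section \ref{section_proof} we state the theorem and prove it.

\section{Algebras of Jacobi Diagrams}
\label{section_jacobi}

This section describes the space in which the theorem takes place. We work over
a field $\mathbb{F}$ of characteristic $0$. In every product, whether of paths,
tangles or diagrams, the right factor comes first and is drawn at the bottom.

\subsection{Elliptic Jacobi Diagrams}

Let $\A(P,S)$ be the completed space of Jacobi diagrams whose univalent vertices
lie on an oriented $1$-manifold $P$ or are labeled by a set $S$, modulo STU, IHX
and AS (\cite{BN1}).

\paragraph*{Notation:} We write a trivalent vertex as a bracket, and
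$\langle v,v'\rangle$ for the result of joining two loose ends $v,v'$. The ends
which lie on a component of $P$ are listed as a word, from right to left along
the orientation. Thus
\[
\langle [v,v'],v''\rangle=\langle v,[v',v'']\rangle,\qquad
[v,v']=-[v',v],\qquad vv'-v'v=[v,v'].
\]
A \textbf{strut} is an edge with two labeled ends. A \textbf{chord} is an edge
with both ends on $P$.

\medskip
For $E,E'\in\A(\uparrow^n,\{x,y\})$, the product $E'\cdot E$ is formed by placing
$E'$ above $E$ and summing over all bijective gluings of the $x$ labels of $E'$
to the $y$ labels of $E$. Its unit is $\one=\exp_\sqcup\langle x,y\rangle$. It is
defined and associative whenever all factors, with at most one exception, have
the form $\one\sqcup b$ with $b$ free of struts.

A diagram is \textbf{pattern-connected} if each of its dashed components meets a
strand. The series $\one\sqcup b$ with $b$ pattern-connected form an algebra
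$\B_n$. We usually omit the factor $\one$; the product then glues some of the
upper $x$ labels to some of the lower $y$ labels, in all ways. The algebra $\B_n$
is graded by the number of unlabeled vertices, and complete.

We denote by $x_i,y_i\in\B_n$ a labeled edge ending on strand $i$, and by
$t_{ij}$ a chord from strand $i$ to strand $j$. The isolated chord $t_{11}$ is
central. For a Lie series $L(A,B)$ we put
\[
\underline{L}=\langle L(x,y),a\rangle\in\B_n .
\]
Here and below, $a$ is the loose end of an edge which starts on strand $1$. So
$\underline L$ is a series of trees rooted on that strand. We will use
\[
T=[B,A],\qquad \tilde A=\frac{\ad B}{e^{\ad B}-1}(A).
\]

\subsection{The Closed Torus and the Homotopy Relation}

The algebra $\A_1^{<p}(\uparrow^n)$ of the closed torus is the quotient of $\B_n$
by the ideal of the following sums. In a diagram with one loose end $z$, attach
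$z$ in turn to the top of each strand, and to each $y$-labeled edge (those of
$\one$ included) by $\langle y,v\rangle\mapsto\langle y,[z,v]\rangle$. In
\cite{Katz} the elements of this algebra are written with ordered labels, by
declaring every $x$ lower than every $y$. We suppress this change of notation.

We need only the simplest relation, which comes from the single edge $a$:
\begin{equation}
\label{closed}
\uT=t_{11}+t_{12}\qquad\text{in }\A_1^{<p}(\uparrow^2).
\end{equation}
Since $y_1x_1-x_1y_1=\uT-t_{11}$, this is the usual elliptic relation
$[x_1,y_1]=-t_{12}$.

\begin{definition}
Let $H\subset\B_1$ be the closed span of the diagrams which have a chord and no
trivalent vertex. Let $\iota:\B_1\to\A_1^{<p}(\uparrow^2)$ add an empty second
strand. The \textbf{homotopy relation} is the subspace $H_2=\iota(H)$.
\end{definition}

Let $u:\Free\to\B_1$ be the continuous algebra map with $u(A)=x_1$ and
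$u(B)=y_1$. As in \cite{Katz}, $\tilde u_2(f(x_1,y_1))$ denotes the class of
$\iota u(f)$ in $\A_1^{<p}(\uparrow^2)/H_2$.

\section{The LMO Functor and the Beaks}
\label{section_LMO}

This section recalls the invariant and the two tangles, in the conventions of
\cite{Katz}.

\subsection{The Kontsevich Integral}

Fix a Drinfel'd associator $\phi(A,B)$ (\cite{Drinfeld}). It satisfies
$\phi(B,A)=\phi(A,B)^{-1}$, and its logarithm is a Lie series with no linear
term. Hence $\phi(U,V)=1$ if $U$ and $V$ commute, and $\phi(U+U',V)=\phi(U,V)$ if
$U'$ commutes with $U$ and $V$.

Let $Z$ be the Kontsevich integral of bracketed framed tangles defined by $\phi$
(\cite{LM}), normalized to be trivial on a cap. We write $\circ$ for stacking.
The crossing $\sigma^{\pm1}$ of strands $i,j$ contributes $e^{\pm t_{ij}/2}$, and
the rebracketing $(ij)k\to i(jk)$ contributes $\phi(t_{ij},t_{jk})$. A chord end
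on a downward strand carries a minus sign, and an end on a block of strands is
summed over the block. A unit change of the framing of strand $i$ multiplies $Z$
by $e^{\pm t_{ii}/2}$. Deleting a component of a tangle amounts to discarding the
diagrams which touch it. The values of $Z$ are group-like for the coproduct
which splits the set of dashed components in all ways.

\subsection{The LMO Functor}

Mark points $p,q,1,\dots,n$ in a disk, from left to right. Let $C$ be the tangle
made of $n$ upward vertical strands and two unknotted, $0$-framed arcs which
clasp once. The lower arc $x$ runs from $q$ to $p$ at the bottom, and the upper
arc $y$ runs from $p$ to $q$ at the top. The exterior of the two arcs is
$\Sigma\times I$, where the bottom surface $\Sigma$ is the disk with holes at
$p,q$ joined by a tube along the arc $x$. So $\Sigma$ is a torus with one
boundary component.

Any $n$ upward strands in $\Sigma\times I$, together with the two arcs, form a
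\textbf{representing tangle} $R$. We only need $n=1$ and $n=2$, and then the ends
of $R$ are bracketed as $(pq)1$ and $(pq)(12)$.

Let $\chi_x$ be the isomorphism which averages over all orders of placing the
$x$-labeled vertices on the arc $x$ (\cite{BN1}). Define $\chi_y$ likewise, and
put $\chi=\chi_x\chi_y$. By definition,
\[
\LMO(R)=\Lambda(Z(R)),\qquad\text{where}\quad \Lambda(D)=N\cdot\chi^{-1}(D).
\]
Here $N\in\A(\emptyset,\{x,y\})$ is the normalizing series called $\mathsf{T}_1$
in \cite{CHM}. We use two facts from the construction of the functor (\cite{CHM},
section 4; in the presence of strands, \cite{Nozaki}, Theorem 1):
\begin{itemize}
\item $N$ is group-like, and $N=\one\sqcup N'$ where $N'$ has no struts.
\item $\LMO(C)=\one$, and $\LMO$ takes the stacking of tangles in
$\Sigma\times I$ to the product.
\end{itemize}

These values lie in $\B_n$. Indeed, $\chi$ and gluing respect the coproduct, so
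$\LMO(R)$ is group-like. It is therefore the disjoint union of its
pattern-connected part and its part which misses the strands. The latter is the
value of the empty cylinder, which is $\one$.

The boundary of $\Sigma$ is capped by a disk to obtain the closed torus. The
invariant $\LMO^<$ of the resulting tangle is the image of $\LMO(R)$ in
$\A_1^{<p}(\uparrow^n)$.

\subsection{The Beaks}

The graph of a loop $\gamma$ in $\Sigma$, based at the point $1$, is a strand in
$\Sigma\times I$. Give it any framing, and let $R_\gamma$ be its representing
tangle. Let $\gamma_{+,+}$ be obtained by adding a vertical second strand on the
far right.

A loop which avoids the tube is a pure braid on $p,q,1$ in which $p$ and $q$
stand still, and then $R_\gamma=C\circ\gamma$. With $\sigma_1,\sigma_2$ the
standard braid generators, two such loops are
\[
\alpha=\sigma_2^2,\qquad
\alpha'=\sigma_2^{-1}\sigma_1^{-2}\sigma_2=\sigma_1\sigma_2^{-2}\sigma_1^{-1}.
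\]
They are lassos around $q$ and around $p$, turning in opposite directions. Let
$\beta$ go out along the tail of $\alpha$, follow the tube from $q$ to $p$
parallel to the framing, and return along the tail of $\alpha'$. It has linking
number $0$ with the unknotted arc $x$, so
\begin{equation}
\label{null}
\beta\ \text{is null-homotopic in the complement of the arc }x.
\end{equation}
Sliding the circle around $q$ along the tube turns it into the oppositely
directed circle around $p$, so
\begin{equation}
\label{conjugate}
\beta\alpha\beta^{-1}=\alpha'\qquad\text{in }\pi_1(\Sigma).
\end{equation}

\begin{definition}
The \textbf{beaks} are the tangles $X_{+,+}=\alpha_{+,+}$ and
$Y_{+,+}=\beta_{+,+}$.
\end{definition}

\paragraph*{Note:} These are the tangles of \cite{Katz}, sections 4.4 and 6.2,
where a particular framing of the moving strand is chosen. Our proof works for
every framing. As a check on the conventions,
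$\beta\alpha\beta^{-1}\alpha^{-1}=(\sigma_2\sigma_1^2\sigma_2)^{-1}$ is the
negative loop around both $p$ and $q$. On the closed torus this is the positive
loop around the point $2$, as the axioms of an elliptic structure require.

\section{The Elliptic Associator and the Values of the Beaks}
\label{section_proof}

In this section we compute $\LMO^<$ on the beaks modulo $H_2$.

\subsection{Statement of the Theorem}

\begin{definition}[\cite{CEE}, \cite{Enriquez}]
The pair $e(\phi)=(X_\phi,Y_\phi)$ is given by
\begin{align*}
X_\phi(A,B)&=\phi(\tilde A,T)\,e^{\tilde A}\,\phi(\tilde A,T)^{-1},\\
Y_\phi(A,B)&=e^{T/2}\,\phi(-\tilde A-T,T)\,e^{B}\,\phi(\tilde A,T)^{-1}.
\end{align*}
\end{definition}

\begin{theorem}[Katz]
\label{theorem_main}
For every Drinfel'd associator $\phi$, the following equalities hold in
$\A_1^{<p}(\uparrow^2)/H_2$:
\[
\LMO^<(X_{+,+})=\tilde u_2(X_\phi(x_1,y_1)),\qquad
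\LMO^<(Y_{+,+})=\tilde u_2(Y_\phi(x_1,y_1)).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{theorem_main}}

We need two lemmas. The first describes how $\Lambda$ reacts to one additional
chord. Put
\[
\tau=-t_{p1}-t_{q1}.
\]

\begin{lemma}
\label{lemma_chords}
For every series of diagrams $D$ on the skeleton of $C$,
\[
\Lambda(D\circ t_{q1})=\Lambda(D)\cdot\uA,\qquad
\Lambda(D\circ\tau)=\Lambda(D)\cdot\uT,\qquad
\Lambda(\tau\circ D)=\uT\cdot\Lambda(D).
\]
\end{lemma}

\begin{proof}
Put $E=\chi^{-1}(D)$. Since $\ad y$ is skew for $\langle\cdot,\cdot\rangle$, we
have $\uA=\one\sqcup\langle x,z\rangle$ with
$z=\frac{\ad y}{1-e^{-\ad y}}(a)$. Hence $\chi_x(\uA)$ is given by the following
series of words on the arc $x$:
\[
\sum_{i,j\ge0}\frac{y^i z\,y^j}{(i+j+1)!}
=\int_0^1e^{(1-s)y}z\,e^{sy}\,ds
=e^y\,\frac{1-e^{-\ad y}}{\ad y}(z)=e^y a .
\]
The arc starts at $q$, so this says that
$\chi_x(\uA)=\chi_x(\one)\circ t_{q1}$. Gluing $E$ on top commutes both with
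$\chi_x$ and with adding a chord at the bottom. Therefore
$\chi_x(E\cdot\uA)=\chi_x(E)\circ t_{q1}$, that is,
$\chi^{-1}(D\circ t_{q1})=E\cdot\uA$. Multiplying by $N$ gives the first formula.

Adding $\tau$ at the bottom replaces the word $W$ on the arc $x$ by $aW-Wa$. This
applies $v\mapsto[a,v]$ to each letter in turn, an operation which commutes with
symmetrization. Right multiplication by $\uT=\langle[y,x],a\rangle$ does the same
to the $x$-labeled edges: it replaces each $\langle x,v\rangle$ in turn by
$\langle[v,x],a\rangle=\langle x,[a,v]\rangle$. So
$\chi^{-1}(D\circ\tau)=E\cdot\uT$, which gives the second formula.

Adding $\tau$ at the top replaces the word $W$ on the arc $y$ by $Wa-aW$, and
left multiplication by $\uT$ replaces each $\langle y,v\rangle$ in turn by
$\langle y,[v,a]\rangle$. So $\chi^{-1}(\tau\circ D)=\uT\cdot E$. Finally,
$\uT\cdot N-N\cdot\uT$ is the sum of the substitutions $v\mapsto[v,a]$ at all the
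univalent vertices of $N$. This sum vanishes by IHX and AS, and the third formula
follows.
\end{proof}

Define a map $w:\A(\uparrow,\{x,y\})\to\Free$ as follows. Suppose that every
component of a diagram is a tree with exactly one vertex on the strand. Read each
tree as a Lie monomial, with $x\mapsto A$ and $y\mapsto B$, and multiply these
monomials in their order along the strand. Send all other diagrams to $0$.

\begin{lemma}
\label{lemma_w}
The map $w$ is well defined, and it is multiplicative on $\B_1$. For all
$b\in\B_1$ we have $b\equiv u(w(b))\bmod H$.
\end{lemma}

\begin{proof}
AS and IHX become the axioms of a Lie bracket. Consider an STU relation. If its
two adjacent ends lie in one component, all three terms are sent to $0$. If they
lie in different components, then either all three terms are sent to $0$, or the
relation becomes $vv'-v'v=[v,v']$. So $w$ is well defined. In a product of
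pattern-connected diagrams, any gluing creates a component with at least two
vertices on the strand. So $w$ is multiplicative.

By STU, it suffices to check the congruence for a diagram $b$ with no trivalent
vertex. If $b$ has a chord, then $b\in H$ and $w(b)=0$. If not, $w(b)$ is a word,
and $u(w(b))$ is $b$ plus diagrams in which some labeled edges have been glued
into chords.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Changing the framing of the strand, or a crossing of the strand with itself,
alters $Z$ by diagrams having a chord with both ends on the strand. Such a chord
is untouched by $\chi^{-1}$ and by gluing, so $w$ sends these diagrams to $0$. In
particular
\[
\theta:\pi_1(\Sigma)\to\Free,\qquad \theta(\gamma)=w(\LMO(R_\gamma))
\]
does not depend on the framing. It is multiplicative, by functoriality and Lemma
\ref{lemma_w}.

\medskip\noindent\textbf{Step 1: removing the second strand.}
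The rebracketing $((pq)1)2\to(pq)(12)$ has the value $\Phi=\phi(-\tau,t_{12})$,
so the representing tangle of $\gamma_{+,+}$ has the Kontsevich integral
\[
\Phi\circ(Z(R_\gamma)\otimes{\uparrow})\circ\Phi^{-1}.
\]
The chord $t_{12}$ does not touch the arcs, so it passes through $\Lambda$ on
either side. By Lemma \ref{lemma_chords}, $\Lambda$ turns each factor
$\Phi^{\pm1}$ into $\phi(-\uT,t_{12})^{\pm1}$. On the closed torus this equals
$1$, because $\uT$ and $t_{12}$ commute by (\ref{closed}). With Lemma
\ref{lemma_w} we get
\[
\LMO^<(\gamma_{+,+})=\iota(\LMO(R_\gamma))\equiv\iota u(\theta(\gamma))
\mod H_2 .
\]
It remains to prove that $\theta(\alpha)=X_\phi$ and $\theta(\beta)=Y_\phi$.

\medskip\noindent\textbf{Step 2: the two braids.}
With the bracketing $(pq)1$, the braids $\alpha=\sigma_2^2$ and
$\alpha'=\sigma_1\sigma_2^{-2}\sigma_1^{-1}$ have the values
\begin{align*}
Z(\alpha)&=\phi(t_{q1},t_{pq})\,e^{t_{q1}}\,\phi(t_{q1},t_{pq})^{-1},\\
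Z(\alpha')&=e^{t_{pq}/2}\,\phi(t_{p1},t_{pq})\,e^{-t_{p1}}\,
\phi(t_{p1},t_{pq})^{-1}\,e^{-t_{pq}/2}.
\end{align*}
The element $t_{pq}-\tau=t_{pq}+t_{p1}+t_{q1}$ commutes with all three chords, so
we may replace $t_{pq}$ by $\tau$ in both formulas. Since $t_{p1}=-t_{q1}-\tau$,
both become series in $t_{q1}$ and $\tau$. For any such series $f$, the two lemmas
and $\LMO(C)=\one$ give
\[
w\Lambda\big(Z(C)\circ f(t_{q1},\tau)\big)=w\big(f(\uA,\uT)\big)=f(\tilde A,T).
\]
Hence $\theta(\alpha)=X_\phi$, and
\begin{equation}
\label{second_braid}
\theta(\alpha')=e^{T/2}\,\phi(-\tilde A-T,T)\,e^{\tilde A+T}\,
\phi(-\tilde A-T,T)^{-1}\,e^{-T/2}=Y_\phi X_\phi Y_\phi^{-1}.
\end{equation}
The last equality holds because $\tilde A+T=e^B\tilde Ae^{-B}$, by the definition
of $\tilde A$.

\medskip\noindent\textbf{Step 3: $\theta(\beta)$ equals $1$ at $B=0$.}
Setting $B=0$ keeps the diagrams with no $y$ label. In
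$N\cdot\chi^{-1}Z(R_\beta)$, these come from the terms of $N$ with no $y$ label.
A component of such a term is not a strut. If it is a tree, all its leaves are
labeled $x$, and it vanishes by AS. If it has a cycle, the cycle survives gluing,
and $w$ sends the result to $0$. So only the empty term of $N$ contributes, and
it selects the diagrams of $Z(R_\beta)$ which miss the arc $y$. Thus
\[
\theta(\beta)|_{B=0}=w\big(\chi_x^{-1}Z(R')\big),
\]
where $R'$ is $R_\beta$ with the arc $y$ deleted. By (\ref{null}), isotopies and
changes of the self-crossings and the framing of the strand turn $R'$ into a cap
beside a vertical strand. As noted at the start of the proof, these moves do not
affect the right-hand side. It therefore equals $1$.

\medskip\noindent\textbf{Step 4: uniqueness.}
Put $g=Y_\phi^{-1}\theta(\beta)$. By (\ref{conjugate}) and (\ref{second_braid}),
$g$ commutes with $X_\phi=1+A+(\text{higher terms})$. At $B=0$ we have $T=0$ and
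$Y_\phi=1$, so by Step 3 every word in $g-1$ contains the letter $B$.

Suppose that $g\ne1$, and let $h$ be the nonzero homogeneous part of $g-1$ of
lowest degree. The lowest terms of $gX_\phi-X_\phi g=0$ give $hA=Ah$. Choose a
word $W$ in $h$ with the fewest letters $A$ to the left of its first $B$. Then
$WA$ occurs in $hA$ and not in $Ah$, a contradiction. Hence $g=1$, and
$\theta(\beta)=Y_\phi$.
\end{proof}

\begin{remark}
If we do not apply $w$, Steps 1 and 2 give the exact value of the first beak.
With the blackboard framing of the braid $\alpha$,
\[
\LMO^<(\alpha_{+,+})=\phi(\uA,\uT)\,\exp(\uA)\,\phi(\uA,\uT)^{-1}
\qquad\text{in }\A_1^{<p}(\uparrow^2).
\]
So for this beak the homotopy relation serves only to forget the framing, and to
replace the trees $\uA$ and $\uT$ by the corresponding commutators of $x_1$ and
$y_1$.
\end{remark}

\end{document}
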